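\documentclass[prd,aps,notitlepage,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\renewcommand{\thesection}{\arabic{section}}
\renewcommand{\thesubsection}{\thesection.\arabic{subsection}}
\makeatletter\renewcommand{\p@subsection}{}\makeatother

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\kpsi}{\ket{\psi_0}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
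\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title{Lifetime of metastable quantum states from a truncated flow equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yin, Surace and Lucas proved that a product eigenstate of a lattice Hamiltonian survives weak perturbations for a nonperturbatively long time, provided that every excitation of diameter at most $R$ costs a finite energy. We give a short and self-contained proof of this theorem. A single differential equation, posed on interactions of a fixed finite range, replaces the sequence of Schrieffer-Wolff transformations. We control it in one norm, and the only light cone estimates we need are the textbook ones. The resulting bound is also stronger. For a perturbation of strength $\epsilon$ with almost exponential tails in $d$ dimensions, and for large $R$, the lifetime is at least $\exp(c\epsilon^{-a})$ for every $a<1/d$, where the original proof required $a<1/(2d-1)$.
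\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A magnet placed in a weak opposing field does not reverse at once. A small patch of flipped spins pays more energy at its boundary than it gains in its bulk, and large patches are hard to create. This picture underlies both classical nucleation theory \cite{langer} and the decay of the false vacuum \cite{coleman}. Yin, Surace and Lucas (YSL) turned it into a theorem about closed quantum systems \cite{YSL}. If all excitations of diameter at most $R$ above a product eigenstate cost energy at least $\Delta$, then, after a perturbation of local strength $\epsilon$ is added, a slightly rotated state remains locally stationary for a time that is stretched-exponential in $R$ or in $\Delta/\epsilon$. The purpose of this paper is to simplify the proof of that theorem.\footnote{It is Theorem 9 in Section 3.2 of \cite{YSL}. We use the numbering of the arXiv version dated January 2025.}

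\subsection{Prethermalization by iteration}
Rigorous bounds of this kind usually come from rotating away the perturbation one order at a time. This was done for Hamiltonians with integer spectrum in \cite{ADHH}, with a recent sharpening in \cite{gallone}, and for general gapped Hamiltonians in \cite{teufel,YL23}. Almost stationary states under a local gap condition were constructed in \cite{HW}. Perturbations of classical models that obey a Peierls condition can instead be treated by a bottleneck argument \cite{YL26}, but that setting does not include a general noncommuting Hamiltonian.

The proof of YSL is iterative, and it is the only proof of their theorem that we know. Each rotation makes the Hamiltonian less local, and so each step is estimated in a weaker norm than the previous one. Since the number of steps diverges as $\epsilon\to0$, the decay rate in the norm may drop only slightly at each step. Two sharp estimates, Propositions 5 and 6 of \cite{YL23}, make this possible. They are the technical core of the argument, and they are proved by passing to a simplicial lattice and refining the Lieb-Robinson bound there. The iteration is finally stopped at an optimal order.

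\subsection{Flow equations}
A Hamiltonian can also be diagonalized by a continuous rotation, as proposed by G{\l}azek and Wilson \cite{GW} and by Wegner \cite{wegner}. White \cite{white} divided the generator by energy denominators, so that all off-diagonal terms decay at the same rate. In classical mechanics, Treschev's continuous averaging \cite{treschev} uses a flow to obtain exponentially small remainders. Our flow is of White's type, with the denominators supplied by the quasi-adiabatic filter \cite{HastingsWen,BMNS}, which is also used in \cite{YL23,YSL}. The idea of collecting all terms beyond some range into an error term appears in the discrete flow of \cite{BHM}.

What we add is the observation that these ingredients close in a single norm, provided that the range is fixed in advance to be roughly $\min(R,(\Delta/\epsilon)^{1/d})$. Below this range, a commutator costs only a volume factor, which the smallness of $\epsilon$ absorbs. Terms above it never reenter the flow, and crude bounds are enough for them.

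\subsection{Summary of our results}
Section \ref{sec:define} recalls the setting. Section \ref{sec:main} states Theorem \ref{thm:main} and its dynamical consequence, Corollary \ref{cor:life}, and shows that they contain the result of YSL. Appendix \ref{app:proof} proves the theorem, and Appendix \ref{app:life} proves the corollary. Neither appendix uses any result of \cite{YSL} or \cite{YL23}. The other theorems of \cite{YSL}, on finding a decomposition $H=H_0+V$ and on commuting models, are separate results that we do not revisit.

\section{Metastability and local diagonalizability}\label{sec:define}
\subsection{Formal preliminaries}
Qudits sit on the vertices of a finite connected graph $\Lambda$ with distance $\dist$. We write $B(S,r)$ for the set of sites within distance $r$ of $S$. The graph has dimension $d\ge1$ in the sense that
\begin{equation}\label{eq:volume}
 |S|\le c_d\max(1,\diam S)^d\quad\text{for every connected }S\subset\Lambda .
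\end{equation}
An \emph{interaction} $X$ is a family of operators $X_S$, indexed by nonempty connected sets, with $X_S$ supported in $S$. The same letter denotes the operator $\sum_SX_S$. An interaction is (anti-)Hermitian if all of its terms are. Given $\alpha\in(0,1)$, its local norm is
\begin{equation}
 \norm{X}_\kappa=\max_{i\in\Lambda}\sum_{S\ni i}\ee^{\kappa(\diam S)^\alpha}\norm{X_S}.
\end{equation}
Replacing each term by its Hermitian part does not increase this norm, so we take all Hamiltonians to be Hermitian interactions.

We study $H=H_0+V$, where $\epsilon=\norm{V}_{\kappa_1}>0$ is small. As in \cite{YSL}, we assume of $H_0$ that $\norm{H_0}_0\le h_0$, and that
\begin{equation}\label{eq:LRB}
 \norm{[\ee^{\ii tH_0}\OO\ee^{-\ii tH_0},\OO']}\le 2c_{\rm LR}|S|\norm{\OO}\norm{\OO'}\ee^{\mu(u|t|-\dist(S,S'))}
\end{equation}
for $\OO$ and $\OO'$ supported in $S$ and $S'$. The $(\mu,u)$-Lieb-Robinson bound assumed in \cite{YSL} has $\min(|\partial S|,|\partial S'|)$ in place of $|S|$, and therefore implies \eqref{eq:LRB}.

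\subsection{The local gap and the rotated frame}
The next two definitions are those of YSL, with the first specialized to eigenstates. Expectation values $\langle\cdot\rangle$ are taken in the unit vector $\kpsi$.

\begin{defn}\label{def:meta}
Let $H_0\kpsi=E_0\kpsi$. The pair $(H_0,\kpsi)$ is $(\Delta,R)$-metastable if, for every Hermitian $\OO$ supported in a connected set of diameter at most $R$, the vector $\ket\xi=(\OO-\langle\OO\rangle)\kpsi$ obeys $\bra\xi(H_0-E_0)\ket\xi\ge\Delta\norm{\xi}^2$.
\end{defn}

\begin{defn}\label{def:diag}
The triple $(H_0,V,\kpsi)$ is $(v_*,d_*,a_*,\kappa_*)$-locally-diagonalizable if there are a unitary $U=\mathcal{T}\exp\int_0^1A(\tau)\,\dd\tau$, with $A(\tau)$ anti-Hermitian, and Hermitian $H_*,V_*$, such that $U^\dagger HU=H_*+V_*$, the state $\kpsi$ is an eigenvector of $H_*$, and
\begin{equation}
 \norm{A(\tau)}_{\kappa_*}\le a_*,\qquad \norm{H_*+V_*-H_0}_{\kappa_*}\le d_*,\qquad \norm{V_*}_0\le v_* .
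\end{equation}
\end{defn}

From now on we measure energies in units of the local gap, so that $\Delta=1$ and $\epsilon,h_0,u$ stand for their ratios to $\Delta$. Positive constants $C,c$ may change from line to line. They depend only on $d,c_d,c_{\rm LR},\mu,u,h_0$ and on fixed exponents such as $\alpha$ and $\kappa_1$. They never depend on $\epsilon$, $R$, the cutoff $\ell$ below, or the size of $\Lambda$.

\section{Long lifetime of metastable states}\label{sec:main}
\subsection{From a local gap to slow dynamics}

\begin{thm}\label{thm:main}
Fix $\alpha\in(0,1)$, $\kappa_1>0$ and $p>d$, and put $\kappa_*=\kappa_1/2$. There are constants $c_V,C,c>0$ with the following property. Let $H_0$ obey $\norm{H_0}_0\le h_0$ and \eqref{eq:LRB}. Let $\kpsi$ be a product eigenstate of $H_0$ such that $(H_0,\kpsi)$ is $(1,R)$-metastable, with $R\ge3$. If $\epsilon=\norm{V}_{\kappa_1}\le c_V$, then $(H_0,V,\kpsi)$ is $(v_*,C\epsilon,C\epsilon,\kappa_*)$-locally-diagonalizable, where
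\begin{equation}\label{eq:vstar}
 v_*=C\epsilon\,\ee^{-c\ell^\alpha},\qquad \ell=\left\lfloor\min\left(\frac R3,\Big(\frac{c_V}{\epsilon}\Big)^{1/p}\right)\right\rfloor .
\end{equation}
Moreover, $\norm{V_*}_{\kappa_*}\le v_*$.
\end{thm}

YSL read off the lifetime as $t_*\sim v_*^{-1/(d+1)}$, quoting a dynamical estimate from \cite{YL23} that also assumes a bound on $\norm{H}_{\kappa_1}$. To remain self-contained, we prove the following version of that estimate, which suffices for their lifetime.

\begin{cor}\label{cor:life}
In Theorem \ref{thm:main}, suppose also that $\norm{H}_{\kappa_1}\le h$, and fix $\gamma\in(0,1)$. Let $\rho_S(t)$ be the reduced density matrix of $\ee^{-\ii tH}U\kpsi$ on a set $S$. Then, with $C$ depending also on $h$ and $\gamma$,
\begin{equation}\label{eq:rho}
 \norm{\rho_S(t)-\rho_S(0)}_1\le Cv_*^{1-\gamma}|S|(1+|t|)^{d+1}.
\end{equation}
The same quantity bounds the difference between the Heisenberg evolutions, under $H$ and under $UH_*U^\dagger$, of any operator of unit norm supported in $S$.
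\end{cor}

\subsection{Recovering the bound of Yin, Surace and Lucas}
Put $a=(2\alpha-1)/(2d-1)$. Under the hypotheses of Theorem \ref{thm:main}, with $R$ sufficiently large and $\kappa_1\le\min(\mu/5,1/\ee)$, Theorem 9 of \cite{YSL} asserts $(v_*,C\epsilon,C\epsilon,\kappa_1/2)$-local diagonalizability with lifetime
\begin{equation}\label{eq:YSL}
 t_*=\begin{cases}
 \epsilon^{-\frac{2(d-\alpha)}{(2d-1)(d+1)}}\exp[\Omega(R^\alpha/\ln R)], & \epsilon=\mathrm{O}(R^{-\alpha/a}),\\[2pt]
 \exp[\Omega(\epsilon^{-a})], & \epsilon=\Omega(R^{\delta-\alpha/a}),
 \end{cases}
\end{equation}
for any $\delta>0$. To derive this for $\alpha>1/2$, choose $p=\alpha/a$ and $\gamma=a$. This is allowed because $\alpha(2d-1)-d(2\alpha-1)=d-\alpha>0$. Then $\ell^\alpha=\Omega(\min(R^\alpha,\epsilon^{-a}))$ and $1-a=2(d-\alpha)/(2d-1)$. Both $v_*^{-1/(d+1)}$ and the time scale $v_*^{-(1-a)/(d+1)}$ of \eqref{eq:rho} are therefore at least
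\begin{equation}
 c\,\epsilon^{-\frac{2(d-\alpha)}{(2d-1)(d+1)}}\exp\big[c\min(R^\alpha,\epsilon^{-a})\big].
\end{equation}
This gives both lines of \eqref{eq:YSL}, without the logarithm and with $\delta=0$. Taking $p$ close to $d$ instead raises the exponent from $a$ to any number below $\alpha/d$.

Theorem \ref{thm:main} holds for all $\alpha\in(0,1)$, but the formula \eqref{eq:YSL} has to be read with $\alpha>1/2$. It is undefined at $\alpha=1/2$. For $\alpha<1/2$ its first line would need $v_*=\mathrm{o}(\epsilon)$ at fixed $R$, which the following example rules out.

On an open chain of $N=R+2$ qubits, let $H_0=\frac12\sum_i(1-\sigma^z_i\sigma^z_{i+1})$ and $V=g\,\sigma^x_1\cdots\sigma^x_N$, with $g=\epsilon\,\ee^{-\kappa_1(R+1)^\alpha}$. The state $\kpsi=\ket{0\cdots0}$ is $(1,R)$-metastable for $H_0$. The two states $(\ket{0\cdots0}\pm\ket{1\cdots1})/\sqrt2$ are eigenvectors of $H$ with energies $\pm g$. Since $\norm{U-1}\le NC\epsilon$, each has overlap at least $1/2$ with $U\kpsi$ once $\epsilon$ is small. If $H_*\kpsi=E_*\kpsi$, it follows that $Nv_*\ge\norm{(H-E_*)U\kpsi}\ge g/2$. The example also shows that the form $\epsilon\,\ee^{-cR^\alpha}$ in \eqref{eq:vstar} is optimal as $\epsilon\to0$.

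\subsection{Idea of the proof}
Let $\PP$ be a time average under $H_0$ that removes all transitions of energy larger than $1/2$. The part that it removes is a commutator with $H_0$: there is a map $\bA$ such that $[H_0,\bA X]=\PP X-X$. We keep the Hamiltonian in the form $H_0+\PP Y+X$, starting from $Y=0$ and $X=V$, and rotate it continuously with generator $\bA X$. Its rate of change is
\begin{equation}
 [H_0+\PP Y+X,\bA X]=\PP X-X+Z,\qquad Z=[X+\PP Y,\bA X].
\end{equation}
The form is thus preserved if $\dot Y=X$ and $\dot X=-X+Z$.

The damping $-X$ competes with $Z$, which has size about $\epsilon X$ times the number of sites in a term. We simply delete from the equation all terms of diameter larger than $\ell$. The damping then wins when $\epsilon\ell^p\ll1$, and $X$ flows to zero. The deleted terms have size $\ee^{-c\ell^\alpha}$. Each of them has to be conjugated only once, so we can afford to lose half of the decay rate in doing so.

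Metastability enters only at the end, as it does in \cite{YSL}. A term of $\PP Y$ is almost supported within diameter $3\ell\le R$, so any excitation that it creates has average energy at least about $1$. But it cannot transfer more than energy $1/2$. Hence it creates almost nothing.

\section{Conclusion}
We have proved the lifetime theorem for metastable product states with one differential equation and elementary locality bounds. Two features of the proof may be useful elsewhere.

Firstly, the flow (Proposition \ref{prop:flow}) makes no reference to a state. If $H_0$ has a spectral gap of size $1$, then $H_0+\PP Y$ has no matrix elements across the gap. For exponentially decaying perturbations, this gives the normal form of \cite{YL23} with any exponent below $1/d$, rather than below $1/(2d-1)$.

Secondly, the estimate that uses metastability (Proposition \ref{prop:meta}) holds for entangled eigenstates as well. It does not need the few-body assumption on $H_0$ that YSL make in that case.

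We do not know whether $1/d$ is the best exponent for a general $H_0$. For commuting models, YSL reach the much larger exponent $d$ by using the surface tension of a bubble, and it would be interesting to obtain that result from a flow too.

\appendix
\renewcommand{\thesubsection}{\thesection.\arabic{subsection}}

\section{Diagonalizing metastable systems with a truncated flow}\label{app:proof}
This appendix proves Theorem \ref{thm:main}. The first two subsections collect standard tools, with their proofs. We then deduce the theorem from two propositions, which are proved in the last two subsections.

\subsection{Locality estimates}
It is convenient to allow a power of the volume in the local norm:
\begin{equation}
 \norm{X}_{\kappa,\nu}=\max_i\sum_{S\ni i}|S|^\nu\ee^{\kappa(\diam S)^\alpha}\norm{X_S}.
\end{equation}
For an integer $\ell\ge1$, let $X_{\le\ell}$ consist of the terms with $\diam S\le\ell$, and let $X_{>\ell}=X-X_{\le\ell}$. By \eqref{eq:volume}, for fixed $\kappa'<\kappa$ and any fixed $\nu,\nu'$,
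\begin{equation}\label{eq:trade}
 \norm{X}_{\kappa',\nu'}\le C\norm{X}_{\kappa,\nu},\qquad
 \norm{X_{>\ell}}_{\kappa',\nu'}\le C\ee^{-c\ell^\alpha}\norm{X}_{\kappa,\nu},
\end{equation}
while for $\nu\ge0$,
\begin{equation}\label{eq:short}
 \norm{X_{\le\ell}}_{\kappa}\le(c_d\ell^d)^\nu\norm{X}_{\kappa,-\nu}.
\end{equation}
We regard $[X,Y]$ as an interaction by assigning $[X_S,Y_{S'}]$ to $S\cup S'$ whenever $S$ and $S'$ intersect.

\begin{lem}\label{lem:comm}
For $\kappa,\theta\ge0$, we have $\norm{[X,Y]}_{\kappa,-1-2\theta}\le4\norm{X}_{\kappa,-\theta}\norm{Y}_{\kappa,-\theta}$.
\end{lem}
\begin{proof}
Put $x_S=|S|^{-\theta}\ee^{\kappa(\diam S)^\alpha}\norm{X_S}$, and define $y_{S'}$ likewise. For intersecting sets, $(\diam(S\cup S'))^\alpha\le(\diam S)^\alpha+(\diam S')^\alpha$. The pair $(S,S')$ therefore contributes at most $2x_Sy_{S'}/|S\cup S'|$ to the sum at a site $i\in S\cup S'$. The pairs with $i\in S$ contribute at most
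\begin{equation}
 \sum_{S\ni i}\frac{2x_S}{|S|}\sum_{j\in S}\sum_{S'\ni j}y_{S'}\le2\norm{X}_{\kappa,-\theta}\norm{Y}_{\kappa,-\theta},
\end{equation}
and the same holds for the pairs with $i\in S'$.
\end{proof}

Next we decompose quasi-local operators into shells, as in \cite{BHV,NSY}. Given a connected set $S$, let $\EE_r$ be the average over conjugation by Haar random unitaries on the complement of $B(S,r)$, and set $\EE_{-1}=0$. These maps do not increase the operator norm, and they preserve (anti-)Hermiticity. If $\MM$ is a linear map on operators, then $\MM X_S$ is the sum of the shells $(\EE_r-\EE_{r-1})\MM X_S$ over $r\ge0$. We regard $\MM X$ as an interaction by assigning the $r$-th shell to $B(S,r)$.

\begin{lem}\label{lem:shell}
Let $0<\theta\le1$.

(i) Suppose that $\norm{\MM\OO}\le m\norm{\OO}$, and that
\begin{equation}\label{eq:quasi}
 \norm{[\MM\OO,\OO']}\le m|S|\ee^{-g(r)}\norm{\OO}\norm{\OO'}
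\end{equation}
whenever $\OO$ is supported in $S$ and $\OO'$ is supported at distance at least $r$ from $S$, where $g(0)=0$. Then $(1-\EE_{r-1})\MM\OO$ and the $r$-th shell of $\MM\OO$ both have norm at most $2m|S|^\theta\ee^{-\theta g(r)}\norm{\OO}$.

(ii) Suppose that $X'$ is obtained by replacing each term $X_S$ with terms on the sets $B(S,r)$, $r\ge0$, of norm at most $b_r|S|^\theta\norm{X_S}$. Then for $\kappa\ge0$ and $\nu\le0$,
\begin{equation}
 \norm{X'}_{\kappa,\nu}\le c_d\sum_{r\ge0}(2r+1)^d\ee^{\kappa(2r)^\alpha}b_r\,\norm{X}_{\kappa,\nu+\theta}.
\end{equation}
\end{lem}
\begin{proof}
(i) The case $r=0$ is immediate. For $r\ge1$, average \eqref{eq:quasi} over unitaries $\OO'$ outside $B(S,r-1)$. This gives $\norm{(1-\EE_{r-1})\MM\OO}\le m\min(2,|S|\ee^{-g(r)})\norm{\OO}$. Now use $\min(2,y)\le2y^\theta$ and $\EE_r-\EE_{r-1}=\EE_r(1-\EE_{r-1})$.

(ii) We have $|B(S,r)|^\nu\le|S|^\nu$ and $(\diam B(S,r))^\alpha\le(\diam S)^\alpha+(2r)^\alpha$. If $i\in B(S,r)$, then $S$ contains one of the at most $c_d(2r+1)^d$ sites of $B(i,r)$. Sum over that site, over $S$, and over $r$.
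\end{proof}

The last tool is the usual Lieb-Robinson bound \cite{LR,HK,NSY}, written for our norms.

\begin{lem}\label{lem:LR}
Let $g$ be nondecreasing and subadditive, with $g(0)=0$. Let $\dot\UU=\UU A(s)$ and $\UU(0)=1$, where $A(s)$ is an anti-Hermitian interaction, and put $j(s)=\max_i\sum_{F\ni i}|F|\ee^{g(\diam F)}\norm{A_F(s)}$. For $\OO,\OO'$ supported in $S,S'$ and $s\ge0$,
\begin{equation}
 \norm{[\UU(s)\OO\UU(s)^\dagger,\OO']}\le2\norm{\OO}\norm{\OO'}\,\ee^{2\int_0^sj}\,\varphi(S),\qquad \varphi(S)=\sum_{i\in S}\ee^{-g(\dist(i,S'))}.
\end{equation}
\end{lem}
\begin{proof}
Fix $\OO'$ and write $\OO(s)=\UU\OO\UU^\dagger$. Let $\Gamma(s)$ be the supremum of $\norm{[\OO(s),\OO']}/(\norm{\OO}\varphi(S))$ over all nonempty $S$ and all nonzero $\OO$ supported in $S$. Then $\Gamma(0)\le2\norm{\OO'}$.

With $K=\UU\big(\sum_{F\cap S\ne\emptyset}A_F\big)\UU^\dagger$, the commutator $f=[\OO(s),\OO']$ obeys $\dot f=[K,f]-[\OO(s),[K,\OO']]$. The first term generates a unitary conjugation, so
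\begin{equation}
 \norm{f(s)}\le\norm{f(0)}+2\norm{\OO}\int_0^s\Gamma(s')\sum_{F\cap S\ne\emptyset}\norm{A_F(s')}\varphi(F)\,\dd s'.
\end{equation}
For $i\in F$, subadditivity gives $\varphi(F)\le|F|\ee^{g(\diam F)}\ee^{-g(\dist(i,S'))}$. The sum over $F$ is thus at most $j(s')\varphi(S)$. Hence $\Gamma(s)\le\Gamma(0)+2\int_0^sj\Gamma$, and Gr\"onwall's inequality applies.
\end{proof}

\subsection{The filter}
Fix $\beta\in(\alpha,1)$, and choose $\omega_n=\omega_1n^{-1/\beta}$ with $\sum_{n\ge1}\omega_n=1/4$. Following Ingham \cite{ingham}, let
\begin{equation}
 w(t)\propto\prod_{n\ge1}\left(\frac{\sin\omega_nt}{\omega_nt}\right)^2,\qquad\int w=1,\qquad W(t)=\operatorname{sgn}(t)\int_{|t|}^\infty w .
\end{equation}
The product is the characteristic function of a sum of independent variables, two of them uniform on each interval $[-\omega_n,\omega_n]$. The Fourier transform $\hat w$ therefore vanishes outside $[-1/2,1/2]$. Every factor is at most $1$, and the first $\lfloor(\omega_1|t|/\ee)^\beta\rfloor$ factors are at most $\ee^{-2}$. Thus $w(t)$ and $|W(t)|$ are at most $C\ee^{-c|t|^\beta}$. Define
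\begin{equation}
 \PP\OO=\int w(t)\,\ee^{\ii tH_0}\OO\ee^{-\ii tH_0}\dd t,\qquad \bA\OO=\ii\int W(t)\,\ee^{\ii tH_0}\OO\ee^{-\ii tH_0}\dd t .
\end{equation}
If $\OO$ is Hermitian, then $\PP\OO$ is Hermitian and $\bA\OO$ is anti-Hermitian. Also $\norm{\PP\OO}\le\norm{\OO}$. Since $W'=\delta-w$, integration by parts gives
\begin{equation}\label{eq:homological}
 [H_0,\bA\OO]=\PP\OO-\OO .
\end{equation}
Using \eqref{eq:LRB} for $|t|\le r/2u$, and the decay of $w$ and $W$ for $|t|>r/2u$, we see that $\PP$ and $\bA$ satisfy \eqref{eq:quasi} with $m=C$ and $g(r)=cr^\beta$. Since $\beta>\alpha$, the series in Lemma \ref{lem:shell} converges for every fixed $\theta\in(0,1]$. We obtain
\begin{equation}\label{eq:filter}
 \norm{\PP X}_{\kappa_1,-\theta}+\norm{\bA X}_{\kappa_1,-\theta}\le C\norm{X}_{\kappa_1}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}
The first proposition rotates the Hamiltonian, and it does not involve the state.

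\begin{prop}\label{prop:flow}
Let $H_0$ obey \eqref{eq:LRB}, and fix $p>d$. There is $c_V\in(0,1]$ such that, for every integer $\ell\ge1$ with $\epsilon\ell^p\le c_V$,
\begin{equation}
 U^\dagger HU=H_0+\PP Y+E .
\end{equation}
Here $U$ is a unitary as in Definition \ref{def:diag} with $a_*=C\epsilon$, and $Y=Y_{\le\ell}$ and $E$ are Hermitian interactions with
\begin{equation}
 \norm{Y}_{\kappa_1}\le4\epsilon,\qquad\norm{E}_{\kappa_*}\le C\epsilon\,\ee^{-c\ell^\alpha}.
\end{equation}
\end{prop}

The second shows that filtered operators almost stabilize a metastable state.

\begin{prop}\label{prop:meta}
Let $H_0$ obey $\norm{H_0}_0\le h_0$ and \eqref{eq:LRB}. Let $\kpsi$ be a $(1,R)$-metastable eigenstate, and let $\ell$ be an integer with $1\le\ell\le R/3$. If $\OO$ is Hermitian and supported in a connected set $S$ with $\diam S\le\ell$, then
\begin{equation}
 \ket\xi=\big(\EE_\ell\PP\OO-\langle\EE_\ell\PP\OO\rangle\big)\kpsi\quad\text{obeys}\quad\norm{\xi}\le C\ee^{-c\ell^\beta}\norm{\OO}.
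\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The integer $\ell$ in \eqref{eq:vstar} is at least $1$, and it satisfies the hypotheses of both propositions. Take $U,Y,E$ from Proposition \ref{prop:flow}. By \eqref{eq:trade} and \eqref{eq:filter}, $\norm{\PP Y+E}_{\kappa_*}\le C\epsilon$, which is the required bound on $H_*+V_*-H_0$.

For each term $Y_S$, let $\ket{\xi_S}$ be the vector of Proposition \ref{prop:meta} with $\OO=Y_S$, and let $B=B(S,\ell)$. Because $\kpsi$ is a product state, $\ket{\xi_S}=\ket{\chi}_B\otimes\kpsi_{\Lambda\setminus B}$ for some $\ket\chi_B$ orthogonal to $\kpsi_B$. The Hermitian operator $T_S=\ket\chi_B\bra{\psi_0}_B+\mathrm{H.c.}$ is supported in $B$, has norm $\norm{\xi_S}$, and maps $\kpsi$ to $\ket{\xi_S}$. Set
\begin{equation}
 H_*=H_0+\sum_S\big(\EE_\ell\PP Y_S-T_S\big),\qquad V_*=E+G,\qquad G=\sum_S\big(T_S+(1-\EE_\ell)\PP Y_S\big).
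\end{equation}
Then $H_*+V_*=U^\dagger HU$, and $\kpsi$ is an eigenvector of $H_*$.

The interaction $G$ consists of the terms $T_S$ on $B(S,\ell)$ and the shells of $\PP Y_S$ with $r>\ell$. By Proposition \ref{prop:meta} and Lemma \ref{lem:shell}(i), its term on $B(S,r)$ has norm at most $C\ee^{-cr^\beta}|S|\norm{Y_S}$ for every $r\ge\ell$. Lemma \ref{lem:shell}(ii) and \eqref{eq:trade} now give
\begin{equation}
 \norm{G}_{\kappa_*}\le C\sum_{r\ge\ell}(2r+1)^d\ee^{\kappa_*(2r)^\alpha-cr^\beta}\norm{Y}_{\kappa_*,1}\le C\epsilon\,\ee^{-\ell^\alpha}.
\end{equation}
Hence $\norm{V_*}_0\le\norm{V_*}_{\kappa_*}\le C\epsilon\,\ee^{-c\ell^\alpha}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:flow}}
\begin{proof}
Consider the flow
\begin{equation}\label{eq:flow}
 \dot Y=X,\qquad\dot X=-X+Z_{\le\ell},\qquad Z=[X+\PP Y,\bA X],\qquad X(0)=V_{\le\ell},\quad Y(0)=0 .
\end{equation}
This is a polynomial differential equation on a finite-dimensional real vector space, namely the pairs of Hermitian interactions of range at most $\ell$. Its solution exists for as long as it stays bounded.

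\emph{Decay.} Put $\theta=\min(1,(p-d)/2d)$, so that $d(1+2\theta)\le p$. Lemma \ref{lem:comm} and \eqref{eq:filter}, followed by \eqref{eq:short}, give
\begin{equation}\label{eq:Z}
 \norm{Z}_{\kappa_1,-1-2\theta}\le C_1\big(\norm{X}_{\kappa_1}+\norm{Y}_{\kappa_1}\big)\norm{X}_{\kappa_1},\qquad
 \norm{Z_{\le\ell}}_{\kappa_1}\le C_2\ell^p\big(\norm{X}_{\kappa_1}+\norm{Y}_{\kappa_1}\big)\norm{X}_{\kappa_1}.
\end{equation}
Choose $c_V=\min(1,1/(32C_2))$. We claim that for all $s\ge0$,
\begin{equation}\label{eq:decay}
 \norm{X(s)}_{\kappa_1}\le2\epsilon\,\ee^{-s/2},\qquad\norm{X(s)}_{\kappa_1}+\norm{Y(s)}_{\kappa_1}\le4\epsilon .
\end{equation}
The first bound holds strictly at $s=0$. If it holds on $[0,s]$, then so does the second, by integration. The variation of constants formula then gives
\begin{equation}
 \norm{X(s)}_{\kappa_1}\le\epsilon\,\ee^{-s}+8C_2\ell^p\epsilon^2\int_0^s\ee^{-(s-s')}\ee^{-s'/2}\dd s'\le(1+16C_2\ell^p\epsilon)\,\epsilon\,\ee^{-s/2}\le\tfrac32\epsilon\,\ee^{-s/2}.
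\end{equation}
So the first bound is never saturated, and \eqref{eq:decay} follows by continuity. In particular, $X(s)\to0$ and $Y(s)$ converges to a limit $Y$ with $\norm{Y}_{\kappa_1}\le4\epsilon$.

\emph{The rotation.} Let $\dot U(s)=U(s)\,\bA X(s)$ with $U(0)=1$. Fix $\kappa'$ with $2^\alpha\kappa_*<\kappa'<\kappa_1$, which is possible because $\alpha<1$. By \eqref{eq:trade}, \eqref{eq:filter} and \eqref{eq:decay},
\begin{equation}\label{eq:generator}
 \norm{\bA X(s)}_{\kappa',1}\le C\epsilon\,\ee^{-s/2}.
\end{equation}
Thus the limit $U=U(\infty)$ exists. Substituting $\tau=\ee^{-s/2}$ in the equation for $U(s)^\dagger U$ shows that $U=\mathcal{T}\exp\int_0^1A(\tau)\,\dd\tau$ with $A(\tau)=2\ee^{s/2}\bA X(s)$. By \eqref{eq:generator}, $\norm{A(\tau)}_{\kappa_*}\le C\epsilon$.

Let $\MM$ be conjugation by $U(s)^\dagger U(s')$, for any $s,s'\in[0,\infty]$. Apply Lemma \ref{lem:LR} to the evolution from $s$ to $s'$, forwards or backwards. By \eqref{eq:generator}, $\MM$ satisfies \eqref{eq:quasi} with $m=C$ and $g(r)=\kappa'r^\alpha$. Since $2^\alpha\kappa_*<\kappa'$, Lemma \ref{lem:shell} with $\theta=1$ yields
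\begin{equation}\label{eq:conj}
 \norm{\MM\Phi}_\kappa\le C\norm{\Phi}_{\kappa,1}\qquad\text{for every interaction }\Phi\text{ and }0\le\kappa\le\kappa_* .
\end{equation}

\emph{The remainder.} Put $H(s)=H_0+\PP Y(s)+X(s)$. By \eqref{eq:homological} and \eqref{eq:flow},
\begin{equation}
 \dot H(s)=\PP X-X+Z_{\le\ell}=[H(s),\bA X]-Z_{>\ell}.
\end{equation}
The derivative of $U(s)H(s)U(s)^\dagger$ is therefore $-U(s)Z_{>\ell}U(s)^\dagger$. Integrating from $0$ to $\infty$, and using $H(0)=H-V_{>\ell}$, we find $U^\dagger HU=H_0+\PP Y+E$ with
\begin{equation}
 E=U^\dagger V_{>\ell}U+\int_0^\infty U^\dagger U(s)\,Z_{>\ell}(s)\,U(s)^\dagger U\,\dd s .
\end{equation}
Finally, \eqref{eq:conj}, \eqref{eq:trade}, \eqref{eq:Z} and \eqref{eq:decay} give
\begin{equation}
 \norm{E}_{\kappa_*}\le C\ee^{-c\ell^\alpha}\left(\norm{V}_{\kappa_1}+\int_0^\infty\norm{Z(s)}_{\kappa_1,-1-2\theta}\,\dd s\right)\le C\ee^{-c\ell^\alpha}(\epsilon+\epsilon^2).\qedhere
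\end{equation}
\end{proof}

\subsection{Proof of Proposition \ref{prop:meta}}
\begin{proof}
Normalize $\norm{\OO}=1$, so that $\norm\xi\le1$. Shift $H_0$ by a constant so that $H_0\kpsi=0$; this changes no commutator. Let $B=B(S,\ell)$, a connected set of diameter at most $3\ell\le R$, and compare $\ket\xi$ with $\ket\phi=(\PP\OO-\langle\PP\OO\rangle)\kpsi$. We use three facts.

First, $\norm{\xi-\phi}\le\eta:=\norm{(1-\EE_\ell)\PP\OO}\le C|S|\ee^{-c\ell^\beta}$, by Lemma \ref{lem:shell}(i). Second, $\PP\OO\kpsi=\hat w(H_0)\OO\kpsi$, so $\ket\phi$ contains only energies in $[-1/2,1/2]$, and $\norm{H_0\phi}\le\frac12\norm\phi$. Third, $H_0\ket\xi=[H_0,\EE_\ell\PP\OO]\kpsi$, so $\norm{H_0\xi}\le2h_0|B|$.

Applying Definition \ref{def:meta} to the operator $\EE_\ell\PP\OO$, we get
\begin{equation}
 \norm\xi^2\le\bra\xi H_0\ket\xi=\bra\xi H_0\ket\phi+\bra\xi H_0\ket{\xi-\phi}\le\tfrac12\norm\xi\big(\norm\xi+\eta\big)+2h_0|B|\eta .
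\end{equation}
Hence $\norm\xi^2\le(1+4h_0|B|)\eta$. Since $|S|\le|B|\le c_d(3\ell)^d$, the claim follows after reducing $c$.
\end{proof}

\section{Slow decay of local observables}\label{app:life}
\begin{proof}[Proof of Corollary \ref{cor:life}]
We compare both dynamics with that of a finite-range Hamiltonian. Let $\lambda=\lceil v_*^{-\gamma/d}\rceil$ and $K=H_{\le\lambda}$, where $H$ is decomposed so that $\norm{H}_{\kappa_1}\le h$. Since $v_*\le C$, we have $\lambda^d\le Cv_*^{-\gamma}$. Let $\OO$ have unit norm and support in $S$, and put $\OO(t)=\ee^{\ii tK}\OO\ee^{-\ii tK}$.

Apply Lemma \ref{lem:LR} with $A=\pm\ii K$ and $g(r)=r/\lambda$, for which $j\le\ee\norm{H}_{0,1}\le C$. For any interaction $\Phi$, group the terms according to their nearest site $k$ to $i\in S$. This gives
\begin{equation}
 \norm{[\Phi,\OO(t)]}\le2\norm{\Phi}_0\sum_{i\in S}\sum_{k\in\Lambda}\min\big(1,\ee^{2j|t|-\dist(i,k)/\lambda}\big).
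\end{equation}
The sum over $k$ equals $\int_0^\infty\ee^{-y}\,|B(i,\lambda(2j|t|+y))|\,\dd y$, which is at most $C\lambda^d(1+|t|)^d$. By Duhamel's formula, for Hermitian $\Phi$,
\begin{equation}\label{eq:duhamel}
 \norm{\ee^{\ii t(K+\Phi)}\OO\ee^{-\ii t(K+\Phi)}-\OO(t)}\le C\norm{\Phi}_0\,\lambda^d|S|(1+|t|)^{d+1}.
\end{equation}

Now $H=K+H_{>\lambda}$ and $UH_*U^\dagger=K+H_{>\lambda}-UV_*U^\dagger$. We have $\norm{H_{>\lambda}}_0\le h\ee^{-\kappa_1\lambda^\alpha}\le C\lambda^{-d/\gamma}\le Cv_*$. By \eqref{eq:conj} and \eqref{eq:trade}, we also have $\norm{UV_*U^\dagger}_0\le C\norm{V_*}_{\kappa_*}\le Cv_*$. Using \eqref{eq:duhamel} twice, the evolutions of $\OO$ under $H$ and under $UH_*U^\dagger$ differ by at most $Cv_*^{1-\gamma}|S|(1+|t|)^{d+1}$. The state $U\kpsi$ is an eigenvector of $UH_*U^\dagger$. Taking the expectation value in this state, and then the supremum over $\OO$, proves \eqref{eq:rho}.
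\end{proof}

\end{document}
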